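\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjMJ}{The Matching-Jack conjecture}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newtheorem{exe}{Example}[section]

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title[A short proof of integrality in the Matching-Jack conjecture]{Integrality in the Matching-Jack conjecture and the Nazarov-Sklyanin operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients $c^\lambda_{\mu,\nu}$ of Goulden and Jackson deform the structure coefficients of the class algebra of the symmetric group by means of Jack polynomials. According to the Matching-Jack conjecture, they belong to $\mathbb{N}[b]$. Ben Dali proved that they belong to $\mathbb{Z}[b]$, building on work of Chapuy and Do\l{}\k{e}ga on non-orientable maps, and Mozgovoy recently found a proof through Hilbert schemes.

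We give a short proof which uses only the definition of Jack polynomials and linear algebra. It is an induction on the size of the partitions, which goes from $n$ to $n+1$ by adjoining one operator. The same tools give integrality in the $b$-conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coefficients \texorpdfstring{$c^\lambda_{\mu,\nu}$}{c} and the conjecture of Goulden and Jackson}
Let $J_\theta$ be the Jack polynomial of parameter $\alpha=1+b$ indexed by a partition $\theta$, and let $j_\theta$ be its squared norm (the notation is recalled in Section~\ref{ssec notation}). Given three independent families of power sums $\bp$, $\bq$ and $\br$, Goulden and Jackson \cite{GJ96} define rational functions $c^\lambda_{\mu,\nu}$ of $b$ by the expansion
\begin{equation}\label{eq tau}
\tau_b:=\sum_{n\geq0}t^n\sum_{\theta\vdash n}\frac{J_\theta(\bp)J_\theta(\bq)J_\theta(\br)}{j_\theta}
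=\sum_{n\geq 0}t^n\sum_{\lambda,\mu,\nu\vdash n}\frac{c^\lambda_{\mu,\nu}}{z_\lambda\alpha^{\ell(\lambda)}}\,p_\lambda q_\mu r_\nu .
\end{equation}
Their values at $b=0$ and $b=1$ count perfect matchings, and this led to the following conjecture.

\begin{conjMJ}[\cite{GJ96}]
All the coefficients $c^\lambda_{\mu,\nu}$ belong to $\mathbb{N}[b]$.
\end{conjMJ}

\subsection{Earlier proofs and main theorem}
Do\l{}\k{e}ga and F\'eray \cite{DF16} showed that $c^\lambda_{\mu,\nu}\in\mathbb{Q}[b]$. The subject of this paper is a new proof of the following stronger statement, due to Ben Dali.

\begin{thm}[Main theorem, \cite{BD23}]\label{thm main}
Let $n\geq1$ and $\lambda,\mu,\nu\vdash n$. Then $c^\lambda_{\mu,\nu}\in\mathbb{Z}[b]$.
\end{thm}

The original proof starts from the integrality of the marginal sums $\sum_{\ell(\nu)=l}c^\lambda_{\mu,\nu}$, which is derived in \cite{BD22} from the Tutte-type equations of Chapuy and Do\l{}\k{e}ga \cite{CD22}. It then recovers the individual coefficients by inverting a linear system over $\mathbb{Z}$, with the help of theorems of Farahat and Higman \cite{FH59} and of Matsumoto and Novak \cite{MN13}.

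A second proof was given by Mozgovoy \cite{Moz26}, in the equivariant cohomology of Hilbert schemes of points. It uses the Nakajima operators, the identification of Jack polynomials with fixed-point classes, and Lehn's formula for tautological Chern classes. In a related direction, Thibon \cite{Thi26} proves integrality for the structure constants of Jack characters normalized with an extra factor $z_\mu$. He relies on the spectral theorem of Nazarov and Sklyanin \cite{NS13} and on a generation theorem of Ben Dali and Do\l{}\k{e}ga for Boolean cumulants.

The proof below uses none of these results, and it does not assume polynomiality. The only facts about Jack polynomials that it needs are the three properties which define them. In particular, it needs neither the Pieri rule nor the value of $j_\theta$. It involves subtractions, so it says nothing about non-negativity.

\subsection{The Nazarov-Sklyanin operator}
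Let $\Lambda$ be the algebra of symmetric functions. We work with the Lax operator $L$ of \cite{NS13}, which acts on $\Lambda[x]$; the same operator is used in \cite{CD22} to add edges to maps. Its eigenfunctions are described in Theorem~\ref{thm basis}. The statement of that theorem is not new: Mickler and Moll \cite{MM23} obtained the eigenfunctions from the results of \cite{NS13}, and their relation to Jack polynomials of the next degree is a form of Mickler's shift theorem \cite{Mic23}. We prove it directly, so that no work is left to a reference. For this we view $L$ as a Cherednik operator in infinitely many variables (compare \cite{SV15}) and adapt the triangularity argument familiar from non-symmetric Jack polynomials (see \cite{KS97}).

The induction is modelled on the symmetric group. There, the centralizer of $\mathfrak{S}_n$ in $\mathbb{C}\mathfrak{S}_{n+1}$ is generated by the center of $\mathbb{C}\mathfrak{S}_n$ and one Jucys-Murphy element \cite[Theorem 2.8]{VO05}. Recurrences of the same kind were used by Lassalle \cite{Las13} and F\'eray \cite{Fer12} to compute class expansions. Our main observation is that this generation property holds over $\mathbb{Z}[b]$ for the operator $L$, and that it implies Theorem~\ref{thm main}.

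\subsection{Steps of the proof}
Theorem~\ref{thm main} says that a certain $\mathbb{Z}[b]$-lattice $Z_n\subset\Lambda$ is closed under a product $*$. We compare $Z_n$ and $Z_{n+1}$ through a third lattice $W_n\subset\Lambda[x]$.
\begin{itemize}
\item The lattice $W_n$ is generated by $Z_n$ under the action of $L$ (Lemma~\ref{lem generation}).
\item The product $*$ extends to a product for which $L$ is a multiplication operator (Proposition~\ref{prop product}). Hence $W_n$ is closed under $*$ if $Z_n$ is.
\item The lattice $Z_{n+1}$ is the preimage of $W_n$ under a multiplicative map. Hence $Z_{n+1}$ is closed under $*$ if $W_n$ is.
\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec prelim} introduces $L$ and the lattices, and states Theorem~\ref{thm basis}. The main theorem is deduced from it in Section~\ref{sec main}, and Theorem~\ref{thm basis} is proved in Section~\ref{sec basis}. Section~\ref{sec bconj}, which is not needed for the main theorem, treats the $b$-conjecture.

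\section{Preliminaries}\label{sec prelim}

\subsection{Some notation}\label{ssec notation}
We work over $\K:=\mathbb{Q}(\alpha)$ and put $R:=\mathbb{Z}[b]=\mathbb{Z}[\alpha]$. We regard $\alpha$ as a positive transcendental real number, so that the scalar products below are positive definite.

A partition $\mu$ has size $|\mu|$, length $\ell(\mu)$ and $m_i(\mu)$ parts equal to $i$, and $z_\mu:=\prod_i i^{m_i(\mu)}m_i(\mu)!$. We write $\mu\cup i$ and $\mu\setminus i$ for the partitions obtained by adding and removing one part $i$, with $\mu\cup0:=\mu$. A sum over $i\in\mu$ runs over the \emph{distinct} parts of $\mu$. Partitions of the same size are compared in the lexicographic order $\leq$, which has two evident properties.
\begin{enumerate}
\item[(O1)] Replace two parts $u,v\geq0$ of a partition by $u'$ and $u+v-u'$, where $u'$ lies weakly between $u$ and $v$, and reorder. Then the partition does not increase.
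\item[(O2)] If a box is added in the same row of two partitions, their order is preserved.
\end{enumerate}

Let $\Lambda=\bigoplus_n\Lambda_n$ be the algebra of symmetric functions in $x_0,x_1,x_2,\dots$, with its monomial basis $(m_\mu)$ and its power-sum basis $(p_\mu)$. The scalar product on $\Lambda$ is the one for which the basis dual to $(p_\mu)$ is
\[
\tp_\mu:=\frac{p_\mu}{z_\mu\alpha^{\ell(\mu)}}.
\]
The adjoint of multiplication by $p_i$ is $p_i^\perp:=\alpha i\,\partial/\partial p_i$. It sends $\tp_\mu$ to $\tp_{\mu\setminus i}$ if $i\in\mu$, and to $0$ otherwise.

The Jack polynomials $(J_\theta)_{\theta\vdash n}$ form the unique orthogonal basis of $\Lambda_n$ such that
\[
J_\theta\in\Span\{m_\kappa:\kappa\leq\theta\}\qquad\text{and}\qquad[p_1^n]J_\theta=1,
\]
see \cite[Theorem 1.1]{Sta89} or \cite[Section VI.10]{Mac95}. (The normalization is often written in the equivalent form $[m_{1^n}]J_\theta=n!$.) It follows that $J_\theta$ is orthogonal to $m_\kappa$ for $\kappa<\theta$. We set $j_\theta:=\langle J_\theta,J_\theta\rangle$.

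\subsection{The operator \texorpdfstring{$L$}{L} and two lattices}
Put $x:=x_0$ and $V:=\Lambda[x]$. Since $p_i=x^i+p_i(x_1,x_2,\dots)$, the ring $V$ consists of the polynomials in $x$ whose coefficients are symmetric functions of $x_1,x_2,\dots$, and $x,p_1,p_2,\dots$ are algebraically independent. The component $V_n$ of degree $n$ therefore has a basis $(x^kp_\mu)$, indexed by the set
\[
E_n:=\{(k,\mu):\ 0\leq k\leq n,\ \mu\vdash n-k\}.
\]
We extend the scalar product to $V$ by $\langle x^kf,x^lg\rangle:=\delta_{k,l}\langle f,g\rangle$ for $f,g\in\Lambda$. The Nazarov-Sklyanin operator is defined by
\begin{equation}\label{eq L}
L(x^kf):=\sum_{i\geq1}x^{k+i}\,p_i^\perp f+bk\,x^kf+\sum_{i=1}^{k}x^{k-i}\,p_if,\qquad f\in\Lambda.
\end{equation}
It preserves $V_n$, and it is self-adjoint because its first and last terms are adjoint to each other. We also use two maps $\iota_-:\Lambda_n\to V_n$ and $\iota_+:\Lambda_{n+1}\to V_n$, and their adjoints $\pi_-$ and $\pi_+$:
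\[
\iota_-f:=f,\qquad \iota_+f:=\sum_{i\geq1}x^{i-1}p_i^\perp f,\qquad \pi_-(x^kf)=\delta_{k,0}f,\qquad \pi_+(x^kf)=p_{k+1}f.
\]
In terms of the functions $\tp_\mu$, we have
\begin{align}
L(x^k\tp_\mu)&=\sum_{i\in\mu}x^{k+i}\,\tp_{\mu\setminus i}+bk\,x^k\tp_\mu+\sum_{i=1}^k\alpha i\,(m_i(\mu)+1)\,x^{k-i}\,\tp_{\mu\cup i},\label{eq L tilde}\\
\iota_+\tp_\lambda&=\sum_{i\in\lambda}x^{i-1}\,\tp_{\lambda\setminus i}.\label{eq iota tilde}
\end{align}
The two lattices are
\[
Z_n:=\Span_R\{\tp_\mu:\mu\vdash n\}\quad\subset\quad W_n:=\Span_R\{x^k\tp_\mu:(k,\mu)\in E_n\}.
\]

\begin{lem}\label{lem generation}
For every $n\geq 0$, we have $W_n=\sum_{j\geq0}L^jZ_n$.
\end{lem}

\begin{proof}
Call $W'$ the right-hand side. It is stable under $L$, and $W'\subset W_n$ by \eqref{eq L tilde}. We show that $x^k\tp_\mu\in W'$ for all $(k,\mu)\in E_n$, by decreasing induction on $m_1(\mu)\leq n$. This is clear if $k=0$. If $k\geq1$, then $F:=x^{k-1}\tp_{\mu\cup1}$ lies in $W'$ by induction, and so does $LF$. In the expansion \eqref{eq L tilde} of $LF$, the term $i=1$ of the first sum is $x^k\tp_\mu$, with coefficient $1$. No other term removes a part $1$ from $\mu\cup1$, so all other terms lie in $W'$ by induction. Hence $x^k\tp_\mu\in W'$.
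\end{proof}

\subsection{Eigenfunctions of \texorpdfstring{$L$}{L}}
For $e=(k,\mu)\in E_n$, let $\rho(e)$ be the number of parts of $\mu$ larger than $k$, and set
\[
e^-:=\mu\cup k,\qquad e^+:=\mu\cup(k+1),\qquad \gamma(e):=\alpha k-\rho(e).
\]
The partition $e^+\vdash n+1$ is obtained from $e^-\vdash n$ by adding a box in row $\rho(e)+1$ and column $k+1$. In particular, $e$ is determined by the pair $(e^-,e^+)$. The proof of the next theorem is given in Section~\ref{sec basis}.

\begin{thm}[see also \cite{MM23,Mic23}]\label{thm basis}
The space $V_n$ has an orthogonal basis $(\psi_e)_{e\in E_n}$ such that
\[
L\psi_e=\gamma(e)\psi_e,\qquad \pi_-\psi_e=J_{e^-},\qquad \pi_+\psi_e=J_{e^+}.
\]
\end{thm}

\begin{exe}
For $n=1$ we have $Lp_1=\alpha x$ and $Lx=bx+p_1$. The eigenfunctions are $p_1+\alpha x$ and $p_1-x$, with eigenvalues $\alpha$ and $-1$. The map $\pi_-$ sends both to $J_{[1]}=p_1$, while $\pi_+$ sends them to $J_{[2]}=p_1^2+\alpha p_2$ and $J_{[1,1]}=p_1^2-p_2$.
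\end{exe}

\section{Proof of Theorem~\ref{thm main}}\label{sec main}

We define bilinear products $*$ on $\Lambda_n$ and on $V_n$ by requiring, for all $\theta\vdash n$ and $e\in E_n$, that
\[
\langle f*g,J_\theta\rangle=\langle f,J_\theta\rangle\langle g,J_\theta\rangle,\qquad
\langle F*G,\psi_e\rangle=\langle F,\psi_e\rangle\langle G,\psi_e\rangle .
\]
Since $\langle\tp_\mu,J_\theta\rangle=[p_\mu]J_\theta$, extracting the coefficient of $t^nq_\mu r_\nu$ in \eqref{eq tau} gives
\begin{equation}\label{eq structure}
\tp_\mu*\tp_\nu=\sum_{\theta\vdash n}\langle\tp_\mu,J_\theta\rangle\langle\tp_\nu,J_\theta\rangle\frac{J_\theta}{j_\theta}=\sum_{\lambda\vdash n}c^\lambda_{\mu,\nu}\,\tp_\lambda .
\end{equation}

\begin{prop}\label{prop product}
The maps $\iota_-$ and $\iota_+$ are multiplicative for $*$. Moreover, for $F,G\in V_n$ and $i,j\geq0$,
\[
(L^iF)*(L^jG)=L^{i+j}(F*G).
\]
\end{prop}

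\begin{proof}
Theorem~\ref{thm basis} gives $\langle\iota_\pm f,\psi_e\rangle=\langle f,J_{e^\pm}\rangle$ and $\langle LF,\psi_e\rangle=\gamma(e)\langle F,\psi_e\rangle$. Both assertions follow by taking the scalar product with each $\psi_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
By \eqref{eq structure}, we have to show that $Z_n$ is closed under $*$. This is true for $Z_0=R$. Assume that it is true for $Z_n$.

For $f,g\in Z_n$, Proposition~\ref{prop product} gives $(L^if)*(L^jg)=L^{i+j}(f*g)\in L^{i+j}Z_n$. By Lemma~\ref{lem generation}, the lattice $W_n$ is therefore closed under $*$.

Now let $\mu,\nu\vdash n+1$. By \eqref{eq iota tilde}, both $\iota_+\tp_\mu$ and $\iota_+\tp_\nu$ lie in $W_n$. Hence so does
\[
(\iota_+\tp_\mu)*(\iota_+\tp_\nu)=\iota_+(\tp_\mu*\tp_\nu)=\sum_{\lambda\vdash n+1}\ \sum_{i\in\lambda}c^\lambda_{\mu,\nu}\;x^{i-1}\,\tp_{\lambda\setminus i}.
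\]
The elements $x^{i-1}\tp_{\lambda\setminus i}$ in this sum are distinct members of the basis which defines $W_n$. Thus every $c^\lambda_{\mu,\nu}$ belongs to $R$, and $Z_{n+1}$ is closed under $*$.
\end{proof}

\begin{rmq}
At $b=0$, the element $x^k\tp_\mu$ corresponds to the sum of the permutations of $\mathfrak{S}_{n+1}$ in which $n+1$ lies in a cycle of length $k+1$ and the other cycles have type $\mu$. Then $W_n$ becomes the centralizer of $\mathfrak{S}_n$ in $\mathbb{Z}\mathfrak{S}_{n+1}$, the maps $\iota_\pm$ become the inclusions of the two centers, and $L$ becomes multiplication by $(1,n+1)+\dots+(n,n+1)$. This explains the definitions, but is not used in the proof.
\end{rmq}

\section{Triangularity of the Nazarov-Sklyanin operator}\label{sec basis}

It remains to prove Theorem~\ref{thm basis}. For $e=(k,\mu)\in E_n$, let
\[
M_e:=x^k\,m_\mu(x_1,x_2,\dots).
\]
These elements form a basis of $V_n$. We say that the monomials occurring in $M_e$ have \emph{type} $e$. The point is that, in this basis, $L$ is triangular with respect to $e^-$ and to $e^+$ at the same time.

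\begin{lem}\label{lem triangular}
Let $e\in E_n$.
\begin{enumerate}
\item The element $LM_e-\gamma(e)M_e$ is a linear combination of the $M_d$ with $d\neq e$, $d^-\leq e^-$ and $d^+\leq e^+$.
\item For each sign, $\pi_\pm M_e$ is a multiple of $m_{e^\pm}$, and $\iota_\pm m_\kappa$ is a linear combination of the $M_d$ with $d^\pm=\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_j$ exchange $x$ and $x_j$ (so $s_0$ is the identity), and let $\partial_x$ be the derivative in $x$ with $x_1,x_2,\dots$ fixed. For $f\in\Lambda$, the chain rule and the invariance $s_jf=f$ give
\begin{align*}
\alpha x\partial_x(x^kf)&=\alpha k\,x^kf+\sum_{i\geq1}x^{k+i}p_i^\perp f,\\
\sum_{j\geq1}\frac{x_j}{x-x_j}(1-s_j)(x^kf)&=\sum_{i=1}^kx^{k-i}(p_i-x^i)f=-k\,x^kf+\sum_{i=1}^kx^{k-i}p_if.
\end{align*}
Adding these two identities and comparing with \eqref{eq L}, we obtain
\begin{equation}\label{eq Cherednik}
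L=\alpha x\partial_x+\sum_{j\geq1}\frac{x_j}{x-x_j}(1-s_j).
\end{equation}
The $j$-th summand only produces multiples of $x_j$, so \eqref{eq Cherednik} can be applied monomial by monomial.

Take a monomial of type $e=(k,\mu)$. The operator $\alpha x\partial_x$ multiplies it by $\alpha k$. Fix $j\geq1$ and let $l$ be the exponent of $x_j$. The $j$-th summand replaces the factor $x^kx_j^l$ by
\[
\sgn(k-l)\sum_{\min(k,l)\leq i<\max(k,l)}x^i\,x_j^{k+l-i}.
\]
In this range, $i$ lies weakly between $k$ and $l$, and $i+1$ lies weakly between $k+1$ and $l$. By (O1), the type $d$ of each resulting monomial satisfies $d^-\leq e^-$ and $d^+\leq e^+$. We can have $d=e$ only for $i=k$. This term is present exactly when $l>k$, that is, for $\rho(e)$ values of $j$, and it is then the original monomial with coefficient $-1$. This proves (1).

Item (2) is read off from the formulas
\[
\iota_-f=f,\qquad\iota_+f=\alpha\partial_xf,\qquad \pi_-F=F(0,x_0,x_1,\dots),\qquad \pi_+F=\sum_{j\geq0}s_j(xF).
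\]
The second one is the chain rule, and the last two are clear for $F=x^kf$ with $f\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm basis}]
We use two total orders on $E_n$. The order $\leq_-$ compares the partitions $e^-$ first and breaks ties with $e^+$. The order $\leq_+$ compares $e^+$ first and breaks ties with $e^-$. By Lemma~\ref{lem triangular}(1), the matrix of $L$ in the basis $(M_e)$ is triangular for both orders, with diagonal entries $\gamma(e)$.

\smallskip
\noindent\emph{Step 1: construction.} Apply the Gram-Schmidt process to $(M_e)$ in the order $\leq_-$. This gives an orthogonal basis $(\psi_e)$ such that $\psi_e\in M_e+S_e$ and $\psi_e\perp S_e$, where $S_e:=\Span\{M_d:d<_-e\}$. The space $S_e$ is stable under $L$. Hence $L\psi_e-\gamma(e)\psi_e$ lies in $S_e$, and it is also orthogonal to $S_e$ because $L$ is self-adjoint. Therefore $L\psi_e=\gamma(e)\psi_e$.

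\smallskip
\noindent\emph{Step 2: support.} Among the indices $d$ such that $M_d$ occurs in $\psi_e$, take the largest one for $\leq_+$. Comparing the coefficients of $M_d$ in $L\psi_e=\gamma(e)\psi_e$ gives $\gamma(d)=\gamma(e)$. Since $\alpha$ is irrational, $\rho(d)=\rho(e)$, so $d$ and $e$ add a box in the same row. We have $d^-\leq e^-$ by construction, and thus $d^+\leq e^+$ by (O2). By the maximality of $d$, this proves that
\begin{equation}\label{eq support}
\psi_e\in\Span\{M_d:\ d^-\leq e^-\text{ and }d^+\leq e^+\}.
\end{equation}

\smallskip
\noindent\emph{Step 3: projections.} Fix a sign, and let $\theta\neq e^\pm$ be a partition of the same size as $e^\pm$. We claim that $\langle\pi_\pm\psi_e,J_\theta\rangle=0$.

Suppose that $\theta>e^\pm$. By \eqref{eq support} and Lemma~\ref{lem triangular}(2), $\pi_\pm\psi_e$ is a linear combination of the $m_\kappa$ with $\kappa\leq e^\pm$, and these are orthogonal to $J_\theta$.

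Suppose that $\theta<e^\pm$. By Lemma~\ref{lem triangular}(2),
\[
\iota_\pm J_\theta\in\Span\{M_d:d^\pm\leq\theta\}=\Span\{\psi_d:d^\pm\leq\theta\},
\]
where the equality follows from \eqref{eq support} by comparing dimensions. Hence $\langle\psi_e,\iota_\pm J_\theta\rangle=0$.

This proves the claim, and so $\pi_\pm\psi_e=a_\pm J_{e^\pm}$ for some scalars $a_-$ and $a_+$.

\smallskip
\noindent\emph{Step 4: normalization.} We have $a_-=[p_1^n]\pi_-\psi_e$ and $a_+=[p_1^{n+1}]\pi_+\psi_e$. Both are equal to the coefficient $a$ of $x^0p_1^n$ in the expansion of $\psi_e$ in the basis $(x^kp_\mu)$. If $a$ were zero, we would have
\[
\langle\psi_e,L^jf\rangle=\gamma(e)^j\langle\pi_-\psi_e,f\rangle=0\qquad\text{for all }f\in\Lambda_n\text{ and }j\geq0.
\]
This is impossible, since the elements $L^jf$ span $V_n$ by Lemma~\ref{lem generation}. Replacing $\psi_e$ by $\psi_e/a$ finishes the proof.
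\end{proof}

\section{A consequence of the method: integrality in the \texorpdfstring{$b$}{b}-conjecture}\label{sec bconj}

The $b$-conjecture of \cite{GJ96} predicts that the coefficients defined by
\[
\alpha\,t\frac{\partial}{\partial t}\log\tau_b=\sum_{n\geq1}t^n\sum_{\lambda,\mu,\nu\vdash n}h^\lambda_{\mu,\nu}\,p_\lambda q_\mu r_\nu
\]
also belong to $\mathbb{N}[b]$. Their polynomiality was proved in \cite{DF17}. Their integrality was left open in \cite{BD23} and was established geometrically by Mozgovoy. It too follows from Lemma~\ref{lem generation} and Theorem~\ref{thm basis}.

\begin{thm}[\cite{Moz26}]
Let $n\geq1$ and $\lambda,\mu,\nu\vdash n$. Then $h^\lambda_{\mu,\nu}\in\mathbb{Z}[b]$.
\end{thm}

\begin{proof}
Take three copies $\K[x,\bp]$, $\K[y,\bq]$ and $\K[w,\br]$ of $V$, and let a superscript indicate the copy on which an operator acts. Put
\[
T:=\sum_{n\geq0}t^n\sum_{e\in E_n}\frac{\psi_e(x,\bp)\,\psi_e(y,\bq)\,\psi_e(w,\br)}{\langle\psi_e,\psi_e\rangle},\qquad U:=\frac{T}{\tau_b}=\sum_{n\geq0}t^nU_n,
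\]
so that $U_0=1$ and $U_n\in V_n^{\otimes3}$. By Theorem~\ref{thm basis} we have $\iota_\pm J_\theta/j_\theta=\sum_{e^\pm=\theta}\psi_e/\langle\psi_e,\psi_e\rangle$, and therefore
\begin{equation}\label{eq T}
L^{\bp}T=L^{\bq}T=L^{\br}T,\qquad \pi_-^{\bq}\pi_-^{\br}T=\tau_b,\qquad t\,\pi_+^{\bq}\pi_+^{\br}T=\iota_+^{\bp}\tau_b.
\end{equation}
The maps $\pi_\pm$ are $\Lambda$-linear, and $L(fF)=f\,LF+x(\iota_+f)F$ for $f\in\Lambda$ and $F\in V$. Dividing \eqref{eq T} by $\tau_b$ and using the symmetry between the three copies, we obtain $\pi_-^{\bq}\pi_-^{\br}U=1$ and
\begin{equation}\label{eq U}
L^{\bp}U+tx\,(\pi_+^{\bq}\pi_+^{\br}U)\,U=L^{\bq}U+ty\,(\pi_+^{\bp}\pi_+^{\br}U)\,U=L^{\br}U+tw\,(\pi_+^{\bp}\pi_+^{\bq}U)\,U.
\end{equation}

The ring $A:=R[x,y,w,\bp,\bq,\br]$ is stable under each copy of $L$ and of $\pi_\pm$. We prove by induction that $U_n\in A$. Let $n\geq1$ and assume that $U_0,\dots,U_{n-1}\in A$. The coefficient of $t^n$ in \eqref{eq U} gives $L^{\bp}U_n\equiv L^{\bq}U_n\equiv L^{\br}U_n$ modulo the additive group $A$. As the three operators commute,
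\[
(L^{\bq})^i(L^{\br})^jU_n\equiv(L^{\bp})^{i+j}U_n\pmod A\qquad\text{for all }i,j\geq0.
\]
The map $\pi_-^{\bq}\pi_-^{\br}$ commutes with $L^{\bp}$ and annihilates $U_n$, so $\pi_-^{\bq}\pi_-^{\br}(L^{\bq})^i(L^{\br})^jU_n\in A$. The coefficient of $q_\mu r_\nu$ in this element is the scalar product of $U_n$ with $L^i\tp_\mu\otimes L^j\tp_\nu$, taken in the last two copies. By Lemma~\ref{lem generation}, the scalar product of $U_n$ with any element of $W_n\otimes_R W_n$ thus lies in $R[x,\bp]$. Since $(x^k\tp_\mu)$ is the basis dual to $(x^kp_\mu)$, this means that $U_n\in A$.

Finally, $\pi_+\iota_+=\sum_ip_ip_i^\perp$ acts on $\Lambda_n$ as multiplication by $\alpha n$. The last identity of \eqref{eq T} then gives
\[
\alpha\,t\frac{\partial}{\partial t}\log\tau_b=t\,\pi_+^{\bp}\pi_+^{\bq}\pi_+^{\br}U\in A[[t]].\qedhere
\]
\end{proof}

\end{document}
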